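\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\QZ}{\bQ/\bZ}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Lagrangian Extensions and the Norm Map}
\author{Claude}
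\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Davydov and Simmons described the third cohomology of a finite abelian group by two exact sequences, which meet in the group $\Lex(L)$ of Lagrangian extensions of its character group $L$. We give a short elementary proof of their result. The Baer sum of an extension with its dual carries a canonical quadratic function, and this identifies $\Lex(L)$ with the coinvariants of duality on $\Ext(\widehat L,L)$. Forgetting the quadratic function becomes the norm map $m\mapsto m+m^t$ on matrices, whose kernel and cokernel are read off the diagonal. The same matrices give the associators of Lagrangian algebras in pointed braided fusion categories.
\end{abstract}

\tableofcontents

\section{Introduction}

Pointed fusion categories, those whose simple objects are all invertible, are classified by elementary data. Each is a category $\V(G,\alpha)$ of vector spaces graded by a finite group $G$, with a 3-cocycle $\alpha$ as associator. A pointed braided fusion category $\C(A,q)$ is determined by a finite abelian group $A$ with a quadratic function $q$ \cite{em,js}. The two descriptions meet when the Drinfeld centre $\Z(G,\alpha)$ of $\V(G,\alpha)$ is itself pointed. Then $G$ is abelian, and the quadratic group of the centre contains the character group $L=\widehat G$ as a Lagrangian subgroup.

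Davydov and Simmons \cite{ds} organised the quadratic groups with a given Lagrangian subgroup $L$ into an abelian group $\Lex(L)$. Their main theorem, the last of \cite[Section 3.4]{ds}, is that for every finite abelian $L$ there is an exact sequence
\begin{equation}\label{I}\tag{I}
0\longrightarrow H(L)\longrightarrow \Lex(L)\overset{\phi}{\longrightarrow}\Ext(\widehat L,L)^\tau\longrightarrow H(L)\longrightarrow 0\ .
\end{equation}
Here $\phi$ forgets the quadratic function, $\tau$ takes an extension to its dual, and $H(L)$ is the cohomology group $H^1(\bZ/2\bZ,L\ot L)$ for the action exchanging the factors. They also describe the kernel of $\phi$ as the group $J(\widehat L)$ of quadratic functions on $\widehat L$ modulo diagonals of bilinear forms, and its cokernel as $L_2=\{l\in L\mid 2l=0\}$. Cohomology enters through a second exact sequence,
\begin{equation}\label{II}\tag{II}
0\longrightarrow \Lex(L)\longrightarrow H^3(\widehat L,\QZ)\overset{\Alt_3}{\longrightarrow}\Hom(\Lambda^3\widehat L,\QZ)\longrightarrow 0\ ,
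\end{equation}
whose first map takes $(A,q)$ to the associator of the category of modules over the algebra in $\C(A,q)$ supported on $L$.

The proof of \eqref{I} in \cite{ds} develops an obstruction theory for involutions of categorical groups, computes the polarisation of the functor $\Lex$, and reduces to cyclic groups. The proof of \eqref{II} passes through the group of modular extensions of \cite{lkw}. The closest earlier work is that of Mason and Ng \cite{mn}. They studied $\phi$ as a map on cohomology classes and found its kernel and image from a long exact sequence comparing two Eilenberg--Mac Lane complexes. They also related these classes to quadratic groups and to lattices; for the map $\Alt_3$ see \cite{ng}. The group $\Lex(L)$ reappears in \cite[Section 8]{dnr}, and \cite{ni} extends the resulting filtration to the super-Tannakian case, where obstructions from the theory of graded extensions enter.

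Our proof rests on one construction. For any extension $E$ of $\widehat L$ by $L$, evaluation of characters is a quadratic function on the Baer sum of $E$ and $\widehat E$. This gives a map
\[
h:\Ext(\widehat L,L)\longrightarrow\Lex(L)\ ,\qquad \phi\circ h=1+\tau\ .
\]
Two short lemmas on generators and relations show that $\tau$ is transposition of matrices and that $h$ is onto with kernel $\im(1-\tau)$. So $\phi$ is the norm map from coinvariants to invariants, and \eqref{I} follows. This argument occupies Section \ref{s:lex} and needs only the structure theorem for finite abelian groups and the formula $\Ext(\bZ/n\bZ,L)=L/nL$. In Section \ref{s:coh} we deduce \eqref{II}, using neither modular extensions nor any prior computation of $H^3$. Appendix \ref{s:ass} identifies the associator, for an arbitrary isotropic subgroup.

Appendix \ref{s:fun} treats the dependence on $L$, where one point of \cite{ds} needs correcting. The sequence \eqref{I} holds for each $L$, but as a functor the cokernel of $\phi$ is $L/2L$. This group is isomorphic to $H(L)$ and to $L_2$, but not naturally.

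Several ingredients are borrowed. The map $h$ is a variant of the construction $E\mapsto E\oplus\widehat E$, which \cite{ds} uses for the cross terms of $\Lex$. Viewing quadratic forms as coinvariants and their polarisation as a norm is classical \cite{wa}. Describing a Lagrangian extension by lifts of generators (``elementary fluxes'') is standard in physics \cite[Appendix G]{el}, and our coordinates on $\Lex(L)$ are the invariants $\Theta_i,\Theta_{ij}$ of Wang and Levin \cite{wl}. The cocycles of Section \ref{s:coh} are those of \cite{dwp}, and a functorial description of $H_3$ of an abelian group is given in \cite{bre}. What we contribute is the short route through $h$.

Throughout, $L$ is a finite abelian group and $G=\widehat L=\Hom(L,\QZ)$. We write $\pair gl$ for the pairing of $G$ with $L$ and use it to identify $\widehat G$ with $L$.

\section{Lagrangian extensions as coinvariants}\label{s:lex}

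This section proves \eqref{I}. No categories are involved.

\subsection{The maps $\phi$ and $h$}

An {\em extension} will mean an exact sequence of abelian groups $0\to L\to E\overset{\pi}{\to}G\to0$. Classes of extensions form the group $\Ext(G,L)$ under the Baer sum
\[
E\boxplus E'=\{(a,a')\in E\times E'\mid \pi(a)=\pi'(a')\}\,/\,\{(l,-l)\mid l\in L\}\ .
\]
The character group $\widehat E$ is again an extension: $l\in L$ is included as the character $\pair{\pi(-)}{l}$, and the projection is $\chi\mapsto\chi|_L$. We put $\tau[E]=[\widehat E]$.

A function $q:A\to\QZ$ on an abelian group is {\em quadratic} if $q(na)=n^2q(a)$ for $n\in\bZ$ and $\sigma(a,b)=q(a+b)-q(a)-q(b)$ is biadditive. A {\em Lagrangian extension} is an extension $A$ with a quadratic function $q$ such that
\begin{equation}\label{lag}
q(a+l)=q(a)+\pair{\pi(a)}{l}\ ,\qquad a\in A,\ l\in L\ .
\end{equation}
This agrees with the definition in \cite{ds}, which asks that $\sigma$ be non-degenerate, $q|_L=0$ and $L^\perp=L$, and sets $\pi(a)=\sigma(a,-)|_L$. Indeed, those conditions make $\pi$ onto with kernel $L$ and give \eqref{lag}. Conversely, \eqref{lag} gives $q|_L=0$ and $\sigma(a,l)=\pair{\pi(a)}l$. Hence $L^\perp=L$, and the radical of $\sigma$ is zero because it lies in $L$ and pairs trivially with $G$.

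Isomorphism classes of Lagrangian extensions form the group $\Lex(L)$. The sum is $A\boxplus A'$ with the function $q(a)+q'(a')$, and zero is the {\em trivial} Lagrangian extension $L\oplus G$ with $q(l,g)=\pair gl$. Forgetting $q$ is a homomorphism $\phi:\Lex(L)\to\Ext(G,L)$.

For an arbitrary extension $E$, define
\[
h(E)=E\boxplus\widehat E\ ,\qquad q(a,\chi)=\chi(a)\ .
\]
Here $\chi|_L=\pi(a)$, so adding $l\in L$ either to $a$ or to $\chi$ increases $\chi(a)$ by $\pair{\pi(a)}l$. Thus $q$ is well defined and satisfies \eqref{lag}. We obtain a map $h:\Ext(G,L)\to\Lex(L)$, and by construction
\begin{equation}\label{norm}
\phi\circ h=1+\tau\ .
\end{equation}

\subsection{Matrices of extensions}\label{s:mat}

Write $L$ as a direct sum of cyclic groups with generators $e_i$ of orders $n_i\geq2$. Let $g_i\in G$ be the dual generators, $\pair{g_i}{e_j}=\delta_{ij}/n_i$, and put $n_{ij}=\gcd(n_i,n_j)$. A {\em frame} of an extension is a choice of elements $a_i$ with $\pi(a_i)=g_i$.

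For an integer matrix $m$, let $E_m$ be the extension obtained by adjoining to $L$ generators $a_i$, lying over $g_i$, with the relations
\begin{equation}\label{rel}
n_ia_i=\sum_j m_{ij}e_j\ .
\end{equation}
A frame puts any extension in this form. Under the standard isomorphism $\Ext(G,L)\simeq\bigoplus_iL/n_iL$, the class of $E_m$ goes to $(n_ia_i)_i$, that is, to the entries $m_{ij}$ modulo $n_{ij}$. We therefore identify
\begin{equation}\label{ext}
\Ext(G,L)=\bigoplus_{i,j}\bZ/n_{ij}\bZ=L\ot L\ ,\qquad [E_m]=\sum_{i,j}m_{ij}\,e_i\ot e_j\ .
\end{equation}

\begin{lemma}\label{l:dual}
The dual of $E_m$ is $E_{m^t}$. Thus $\tau$ exchanges the factors of $L\ot L$.
\end{lemma}
\begin{proof}
The assignments
\begin{equation}\label{chi}
\chi_j|_L=g_j\ ,\qquad \chi_j(a_i)=\frac{m_{ij}}{n_in_j}
\end{equation}
send both sides of \eqref{rel} to $m_{ij}/n_j$. So they define characters $\chi_j$ of $E_m$, and these form a frame of $\widehat{E_m}$. The character $n_j\chi_j$ vanishes on $L$ and takes $a_i$ to $m_{ij}/n_i$. Hence $n_j\chi_j=\sum_im_{ij}e_i$.
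\end{proof}

We say that an integer matrix $m$ {\em represents} a Lagrangian extension $(A,q)$ if, for some frame and all $i,j$,
\begin{equation}\label{gram}
q(a_i)=\frac{m_{ii}}{n_i^2}\ ,\qquad \sigma(a_i,a_j)=\frac{m_{ij}+m_{ji}}{n_in_j}\ .
\end{equation}
For $i=j$ the second equation follows from the first. Every frame admits such an $m$, even an upper triangular one: since $n_ia_i\in L$ and $q|_L=0$, we have $n_i^2q(a_i)=0$ and $n_in_j\sigma(a_i,a_j)=0$.

\begin{lemma}\label{l:rep}
A matrix $m$ represents $(A,q)$ if and only if $(A,q)\simeq h(E_m)$.
\end{lemma}
\begin{proof}
On $h(E_m)$ we have $\sigma((a,\chi),(a',\chi'))=\chi(a')+\chi'(a)$. By \eqref{chi}, the frame $(a_i,\chi_i)$ satisfies \eqref{gram}. It remains to see that \eqref{gram} determines $(A,q)$ up to isomorphism. It gives
\[
\pair{g_j}{n_ia_i}=\sigma(a_j,n_ia_i)=\frac{m_{ij}+m_{ji}}{n_j}\ ,
\]
so $n_ia_i=\sum_j(m_{ij}+m_{ji})e_j$, and $A$ with its frame is $E_{m+m^t}$. The function $q$ is determined on the span of the $a_i$ by \eqref{gram}, and then on all of $A$ by \eqref{lag}.
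\end{proof}

\subsection{The kernel and cokernel of $\phi$}

\begin{proposition}\label{p:h}
The map $h$ is a surjective homomorphism with kernel $\im(1-\tau)$. In other words, $\Lex(L)$ is the symmetric square $S^2L$.
\end{proposition}
\begin{proof}
We use Lemma \ref{l:rep} throughout. Every Lagrangian extension is represented by a matrix, so $h$ is onto. If $m,m'$ represent $A,A'$ in frames $a_i,a_i'$, then $m+m'$ represents $A\boxplus A'$ in the frame $(a_i,a_i')$, so $h$ is additive. Transposing $m$ does not change \eqref{gram}, so $h$ kills $\im(1-\tau)$.

Conversely, let $m$ represent the trivial Lagrangian extension in a frame $a_i=(l_i,g_i)$. Then $q(a_i)=\pair{g_i}{l_i}$ and $\sigma(a_i,a_j)=\pair{g_i}{l_j}+\pair{g_j}{l_i}$. The values of $g_i$ are multiples of $1/n_i$, so \eqref{gram} gives
\begin{equation}\label{triv}
m_{ii}\equiv0\pmod{n_i}\ ,\qquad m_{ij}+m_{ji}\equiv0\pmod{n_{ij}}\ .
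\end{equation}
Hence $[E_m]=(1-\tau)\sum_{i<j}m_{ij}\,e_i\ot e_j$.
\end{proof}

Recall that $H(L)=\ker(1+\tau)/\im(1-\tau)$, with $\tau$ acting on $L\ot L$.

\begin{theorem}\label{t:main}
For every finite abelian group $L$ there is an exact sequence
\[
0\longrightarrow H(L)\longrightarrow \Lex(L)\overset{\phi}{\longrightarrow}\Ext(\widehat L,L)^\tau\longrightarrow L/2L\longrightarrow 0\ .
\]
The groups $H(L)$, $L/2L$ and $L_2$ are all isomorphic to $(\bZ/2\bZ)^s$, where $s$ is the number of even $n_i$. In particular, we have the exact sequence \eqref{I}.
\end{theorem}
\begin{proof}
By \eqref{norm} and Proposition \ref{p:h}, $\phi$ is the map
\[
1+\tau:\ (L\ot L)/\im(1-\tau)\longrightarrow(L\ot L)^\tau\ ,
\]
whose kernel is $H(L)$ by definition. Regard the source as upper triangular matrices and the target as symmetric matrices. Both are $\bigoplus_{i\leq j}\bZ/n_{ij}\bZ$, and the map keeps the entries above the diagonal and doubles those on it. So its kernel and cokernel are vector spaces over $\bZ/2\bZ$ with respective bases
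\begin{equation}\label{bases}
\frac{n_i}{2}\,(e_i\ot e_i)\qquad\text{and}\qquad e_i\ot e_i\ ,\qquad n_i\ \text{even}\ .
\end{equation}
Modulo $\im(1+\tau)$, the map $l\mapsto l\ot l$ is additive and kills $2L$. It takes the basis of $L/2L$ formed by the $e_i$ with $n_i$ even to the second basis in \eqref{bases}, so it identifies $L/2L$ with the cokernel. Finally, $L_2$ has the basis $(n_i/2)e_i$ with $n_i$ even.
\end{proof}

\section{Pointed Drinfeld centres}\label{s:coh}

We now deduce \eqref{II}. Categories are linear over an algebraically closed field $k$ of characteristic zero. We identify the roots of unity in $k^*$ with $\QZ$ and write scalars additively; then $H^3(G,k^*)=H^3(G,\QZ)$. Cochains are normalised. Associators go from $(X\ot Y)\ot Z$ to $X\ot(Y\ot Z)$; the opposite direction, used in \cite{ds}, changes the sign of the cocycle.

We use the classification of Eilenberg--Mac Lane and Joyal--Street in the following form (\cite{em}, \cite[Section 3]{js}, \cite[Section 8.4]{egno}).
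\begin{itemize}
\item[(EM)] In a pointed braided fusion category, self-braiding is a quadratic function $q$ on the group $A$ of simple objects, and $\sigma$ is the double braiding. Every finite $(A,q)$ occurs, and every homomorphism preserving quadratic functions is induced by a braided tensor functor. In particular, if $q=0$ then the category is tensor equivalent to $\V(A,0)$.
\end{itemize}

\subsection{The Lagrangian extension of a cocycle}

For $\alpha\in Z^3(G,\QZ)$ put
\[
\alpha_g(y,z)=\alpha(g,y,z)-\alpha(y,g,z)+\alpha(y,z,g)\ ,\qquad
(\Alt_3\alpha)(g,y,z)=\alpha_g(y,z)-\alpha_g(z,y)\ .
\]
These are evaluations of $\alpha$ on shuffle products in the bar complex. Consequently $\alpha_g$ is a 2-cocycle, and $\Alt_3\alpha$ is an alternating trilinear form depending only on the class of $\alpha$ \cite[V.5--6]{bro}.

By the hexagon axiom, a half-braiding $g\ot y\to y\ot g$ on a simple object $g$ of $\V(G,\alpha)$ is a family of scalars $\psi(y)$ with
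\begin{equation}\label{half}
\psi(y)+\psi(z)-\psi(y+z)=\alpha_g(y,z)\ .
\end{equation}
Summing over $z$ shows that these scalars are roots of unity. Thus the group $A(\alpha)$ of invertible objects of $\Z(G,\alpha)$ consists of the pairs $(g,\psi)$ with $\psi:G\to\QZ$ satisfying \eqref{half}. Self-braiding and double braiding are
\begin{equation}\label{qz}
q(g,\psi)=\psi(g)\ ,\qquad \sigma((g,\psi),(g',\psi'))=\psi(g')+\psi'(g)\ .
\end{equation}
The next lemma is standard (compare \cite{mn,ds}).

\begin{lemma}\label{l:pt}
The centre $\Z(G,\alpha)$ is pointed if and only if $\Alt_3\alpha=0$. In that case $A(\alpha)$ is a Lagrangian extension, with $\pi(g,\psi)=g$.
\end{lemma}
\begin{proof}
Since $\QZ$ is divisible, a 2-cocycle on $G$ is a coboundary exactly when it is symmetric. So \eqref{half} is solvable for every $g$ exactly when $\Alt_3\alpha=0$. For each $g$ the solutions, if there are any, form a coset of $\widehat G=L$. As $\Z(G,\alpha)$ has Frobenius--Perron dimension $|G|^2$, the first claim follows. When it holds, $\pi$ is onto with kernel $L$. By \eqref{qz}, $q|_L=0$ and $\sigma((g,\psi),l)=\pair gl$, which is \eqref{lag}.
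\end{proof}

\subsection{The cocycle of a Lagrangian extension}

Write $x\in G$ as $\sum x_ig_i$ with $0\leq x_i<n_i$. For an integer matrix $m$ put
\begin{equation}\label{beta}
\beta_m(x,y,z)=\sum_{i,j}m_{ij}\,\frac{x_i}{n_i}\left\lfloor\frac{y_j+z_j}{n_j}\right\rfloor .
\end{equation}
This is a cocycle, being the sum of cup products $\sum m_{ij}\,e_i\cup\delta e_j$, where $\delta$ is the Bockstein from $L=H^1(G,\QZ)$ to $H^2(G,\bZ)$.

\begin{theorem}\label{t:coh}
The assignment $\alpha\mapsto A(\alpha)$ is an isomorphism from the kernel of $\Alt_3$ in $H^3(G,\QZ)$ onto $\Lex(L)$. Its inverse takes a Lagrangian extension $(A,q)$ represented by $m$ to $[\beta_m]$, and $\C(A,q)\simeq\Z(G,\beta_m)$. With this inverse as its first map, the sequence \eqref{II} is exact.
\end{theorem}
\begin{proof}
{\em The map is a well-defined homomorphism.} If $(g_i,\psi_i)$ and $(g_i,\psi_i')$ are frames of $A(\alpha)$ and $A(\alpha')$, then $(g_i,\psi_i+\psi'_i)$ is a frame of $A(\alpha+\alpha')$. By \eqref{qz} the representing matrices add, so the map is additive on cocycles. For a coboundary $\alpha=\partial u$, the function $\psi_i(y)=u(y,g_i)-u(g_i,y)$ solves \eqref{half} for $g=g_i$. In this frame $A(\alpha)$ is represented by the zero matrix.

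{\em It is onto.} Since $\beta_m$ is symmetric in its last two arguments, $(\beta_m)_g(y,z)=\beta_m(g,y,z)$ and $\Alt_3\beta_m=0$. For $\alpha=\beta_m$ and $g=g_i$, equation \eqref{half} is solved by
\[
\psi_i(y)=\sum_j\frac{m_{ij}\,y_j}{n_in_j}\ .
\]
By \eqref{qz}, the frame $(g_i,\psi_i)$ satisfies \eqref{gram}. So $A(\beta_m)\simeq(A,q)$ by Lemma \ref{l:rep}, and $\Z(G,\beta_m)\simeq\C(A,q)$ by (EM).

{\em It is injective.} If $A(\alpha)$ is trivial, then $L$ has a complement $G'$ on which $q$ vanishes. By (EM), the subcategory of $\Z(G,\alpha)$ spanned by $G'$ is tensor equivalent to $\V(G',0)$. The forgetful functor from this subcategory to $\V(G,\alpha)$ is bijective on simple objects, hence a tensor equivalence. So $[\alpha]=0$.

{\em The map $\Alt_3$ is onto.} The trilinear forms $x_iy_jz_p/\gcd(n_i,n_j,n_p)$ with $i<j<p$ are cocycles. Their alternations are the generators of $\Hom(\Lambda^3G,\QZ)$ dual to the $g_i\wedge g_j\wedge g_p$.
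\end{proof}

\begin{remark}
By \cite{lkw}, the assignment $\alpha\mapsto\Z(G,\alpha)$ identifies $H^3(G,k^*)$ with the group of modular extensions of the representation category of $G$. Lemma \ref{l:pt} and Theorem \ref{t:coh} then say that the pointed modular extensions form a subgroup isomorphic to $\Lex(L)$. This is how the first map of \eqref{II} arises in \cite{ds}.
\end{remark}

\appendix

\section{Associators of isotropic subgroups}\label{s:ass}
\setcounter{subsection}{1}\setcounter{subsubsection}{0}

Let $q$ be a quadratic function, possibly degenerate, on a finite abelian group $A$, and let $B\subset A$ be a subgroup with $q|_B=0$. The sum of the simple objects $b\in B$ of $\C(A,q)$ has a structure of connected \'etale algebra, unique up to isomorphism, which we denote by $R(B)$. We compute the associator of its category of modules. In \cite[Appendix A]{ds} this is done by a diagram chase, in terms of cochains on $A$; the formula below uses only $q$.

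A tensor functor $F:\C\to\M$ from a braided fusion category to a fusion category is {\em central} if it is given a lift to a braided functor $\C\to\Z(\M)$. We need the following general fact \cite[Lemma 3.5]{dmno}. The right adjoint of a central functor $F$ takes the unit object to a connected \'etale algebra $R$, and $\C_R$ is tensor equivalent to the fusion subcategory generated by the image of $F$. Of the two mutually opposite tensor products on $\C_R$, we use the one for which the braidings $c_{X,-}$ make the free module functor central.

Take $G=A/B$ and $L=\widehat G$, with generators as in Section \ref{s:mat}. Choose lifts $a_i\in A$ of the $g_i$. Since $n_ia_i\in B$, there is an integer matrix $m$ satisfying \eqref{gram}.

\begin{theorem}
The category $\C(A,q)_{R(B)}$ is tensor equivalent to $\V(A/B,\beta_m)$. The class of $\beta_m$ vanishes if and only if $n_iq(a_i)=0$ for all $i$ and $\lcm(n_i,n_j)\,\sigma(a_i,a_j)=0$ for all $i<j$.
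\end{theorem}
\begin{proof}
For $b\in B$, the character $\sigma(b,-)$ vanishes on $B$ and so is an element of $L$. Put
\[
A'=(A\oplus L)/\{(b,-\sigma(b,-))\mid b\in B\}\ ,\qquad q'(a,l)=q(a)+\pair{a+B}{l}\ .
\]
The function $q'$ is well defined because $q(a+b)=q(a)+\sigma(b,a)$, and it satisfies \eqref{lag}. So $A'$ is a Lagrangian extension represented by $m$, and $A'\simeq A(\beta_m)$.

The resulting homomorphism $A\to A(\beta_m)$ preserves the quadratic functions and the projections to $G$. By (EM) it gives a central functor $\C(A,q)\to\V(G,\beta_m)$ taking the simple object $a$ to $a+B$. Every simple object lies in its image, and its right adjoint takes the unit object to the sum of the $b\in B$. The fact quoted above gives the equivalence.

By Theorem \ref{t:coh} and Proposition \ref{p:h}, $[\beta_m]=0$ exactly when \eqref{triv} holds. By \eqref{gram} this is the stated criterion.
\end{proof}

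\section{Functoriality}\label{s:fun}
\setcounter{subsection}{1}\setcounter{subsubsection}{0}

Let $f:L\to L'$ be a homomorphism and $G'=\widehat{L'}$. The induced map $\Ext(G,L)\to\Ext(G',L')$ takes $E$ to
\[
f_*E=\{(a,g',l')\in E\times G'\times L'\mid \pi(a)=g'\circ f\}\,/\,\{(l,0,-f(l))\mid l\in L\}\ .
\]
For a Lagrangian extension one equips $f_*E$ with the function $q(a)+\pair{g'}{l'}$. This is the functor structure on $\Lex$ defined in \cite{ds}.

\begin{proposition}
The isomorphism $S^2L\simeq\Lex(L)$, the sequence of Theorem \ref{t:main} and the sequence \eqref{II} are natural in $L$.
\end{proposition}
\begin{proof}
For $u,v\in L$, pull back $0\to\bZ\to\bQ\to\QZ\to0$ along $u:G\to\QZ$ and push it out along $\bZ\to L$, $1\mapsto v$. This defines a natural homomorphism $L\ot L\to\Ext(G,L)$. For $u=e_i$ and $v=e_j$, the frame $a_p=(g_p,\delta_{ip}/n_i)\in G\times\bQ$ satisfies $n_pa_p=\delta_{ip}e_j$. So this homomorphism is the identification \eqref{ext}.

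Next, the pairing
\[
\big((a,g'_1,l'_1),(\chi,g'_2,l'_2)\big)\ \mapsto\ \chi(a)+\pair{g'_1}{l'_2}+\pair{g'_2}{l'_1}
\]
of $f_*E$ with $f_*\widehat E$ gives a morphism of extensions $f_*\widehat E\to\widehat{f_*E}$, necessarily an isomorphism. With this identification,
\[
\big((a,g',l'_1),(\chi,g',l'_2)\big)\ \mapsto\ \big((a,\chi),g',l'_1+l'_2\big)
\]
is a morphism of extensions $h(f_*E)\to f_*h(E)$. The quadratic function on both sides is $\chi(a)+\pair{g'}{l'_1+l'_2}$, so $h$ is natural.

In terms of \eqref{ext} and $h$, the remaining maps are given by $1+\tau$, by $l\mapsto l\ot l$, by $u\ot v\mapsto u\cup\delta v$, and by $\Alt_3$. All of these are natural.
\end{proof}

Let $J(G)$ be the group of quadratic functions on $G$ modulo those of the form $g\mapsto b(g,g)$ with $b$ bilinear. The next statement recovers the description of $\ker\phi$ in \cite{ds}, and the first paragraph of its proof follows the argument there.

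\begin{proposition}
There are natural isomorphisms $J(\widehat L)\simeq\ker\phi\simeq H(L)$. This functor is additive. It is zero on groups of odd order and $\bZ/2\bZ$ on non-trivial cyclic $2$-groups. It takes isomorphisms between cyclic $2$-groups to the identity, and all other homomorphisms between them to zero.
\end{proposition}
\begin{proof}
To a quadratic function $r$ on $G$ assign $L\oplus G$ with $q(l,g)=\pair gl+r(g)$. This is a natural homomorphism to $\ker\phi$, and it is onto by \eqref{lag}. The result is trivial exactly when $q$ vanishes on the graph of some homomorphism $t:G\to L$, that is, when $r(g)=-\pair g{t(g)}$. These $r$ are precisely the diagonals of bilinear forms.

The basis \eqref{bases} gives the values of $H$ and shows that $H$ preserves direct sums, so it is additive. Let $e\mapsto ce'$ be a homomorphism between cyclic $2$-groups of orders $n,n'\geq2$, so that $n'$ divides $nc$. It takes $\frac n2(e\ot e)$ to $c\cdot\frac{nc}{n'}\cdot\frac{n'}2(e'\ot e')$. This is non-zero exactly when $c$ and $nc/n'$ are both odd, which means that the homomorphism is an isomorphism.
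\end{proof}

\begin{remark}
The surjection $f:\bZ/4\bZ\to\bZ/2\bZ$ induces an isomorphism on $L/2L$, but zero on both $H(L)$ and $L_2$. Concretely, $f_*$ takes the extension $\bZ/16\bZ$ to the extension $\bZ/4\bZ$, which is not in the image of $\phi$. Hence no sequence \eqref{I} ending in $H(L)$ or $L_2$ is natural in $L$, and Theorem \ref{t:main} gives its natural form.
\end{remark}

\end{document}
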